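\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\brpic}{\mathrm{BrPic}}
\newcommand{\BrPic}{\mathcal Br\mathcal Pic}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Aut}{\mathcal Aut}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\An}{\mathrm A}
\renewcommand{\Vec}{\mathrm{Vec}}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
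\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{A Hasse principle for gauging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on the Drinfeld center of a central fusion category $\cC$ over a global field $\K$.
We prove that if the action comes from a $G$-graded extension of $\cC$ over every completion of $\K$, then it comes from one over $\K$, unless $\K$ and $H_3(G;\ZZ)$ fall into the special case of the Grunwald--Wang theorem.
In that case the principle does fail, for instance for an action of $\ZZ/8\ZZ$ on the toric code over $\QQ(\sqrt7)$.
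To prove this, we determine the obstruction to gauging over an arbitrary field, and show that every candidate obstruction of order invertible in the field occurs.
We also find the homotopy type of the Brauer-Picard groupoid of $\Vec_\K$ for every field $\K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The extension theory of Etingof, Nikshych, and Ostrik \cite{ENO} says when an action of a finite group $G$ on a Drinfeld center $\cZ(\cC)$ is induced by a $G$-graded extension of the fusion category $\cC$.
As in \cite{BBCW,CGPW}, we then say that the action can be \emph{gauged}.
The problem is to lift the action through the map
\[\Phi:\BrPic(\cC)\to\Aut_{br}\big(\cZ(\cC)\big)\,,\]
and over an algebraically closed field $\K$ the only obstruction is a class $O_4\in H^4(G;\K^\times)$.

Over other fields, more can go wrong.
Sanford \cite{San} showed that the fiber of $\Phi$ involves the Brauer group $\Br(\K)$, and that the image of $\pi_0\Phi$ is the kernel of a map $\mathcal T$ with values in $H^3(\K;\Gm)$.
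His purpose was to compute graded extensions, and he worked out several over $\RR$, one obstruction at a time.
He left open whether $\mathcal T$ can be nonzero, and what the homotopy type of the fiber is.

In this paper we determine the obstruction over an arbitrary field, and then use it to reduce gauging over a global field to gauging over its completions.
Throughout, $\cC$ is \emph{central}, meaning that it is 2-separable and the unit of $\cZ(\cC)$ has endomorphism ring $\K$.
These are the hypotheses of \cite{San}.
The main result is the following.

\begin{reptheorem}{thm:Hasse}
Let $\K$ be a global field and $G$ a finite group.
The following are equivalent.
\begin{enumerate}
\item For every central fusion category $\cC$ over $\K$, every action of $G$ on $\cZ(\cC)$ that can be gauged over all completions of $\K$ can be gauged over $\K$.
\item Either $\K$ is not exceptional, or it is exceptional of level $s$ and $H_3(G;\ZZ)$ has no element of order $2^{s+1}$.
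\end{enumerate}
\end{reptheorem}

The exceptional fields are those of the Grunwald--Wang theorem, and are described in Definition \ref{def:exceptional}.
They do not include $\QQ$, any field containing $\sqrt{-1}$, or any function field.
Theorem \ref{thm:approximation} adds that gaugings are determined by their completions, with a similar exception, and that they satisfy weak approximation.

The theorem has no analogue for individual bimodules: a nontrivial invertible bimodule category over $\QQ$ can be trivial over every completion (Example \ref{eg:bimodule}).
For this reason we do not treat the obstructions one at a time, but assemble them into a single class.
Write $\Gamma$ for the absolute Galois group of $\K$ and $\K_s$ for its separable closure, and set
\[\An^n(G;\K):=\ker\Big(H^n(G\times\Gamma;\K_s^\times)\to H^n(\Gamma;\K_s^\times)\Big)\,.\]

\begin{reptheorem}{thm:anomaly}
Let $\cC$ be central over any field $\K$.
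An action $\rho$ of $G$ on $\cZ(\cC)$ has an anomaly $o(\rho)\in\An^4(G;\K)$, which vanishes if and only if $\rho$ can be gauged.
In that case, the gaugings form a torsor over $\An^3(G;\K)$.
Both the anomaly and the torsor structure are compatible with extension of scalars.
\end{reptheorem}

The group $\An^4(G;\K)$ is isomorphic to
\[H^4(G;\K^\times)\;\oplus\;H^2\big(G;\Br(\K)\big)\;\oplus\;\Hom\big(G,H^3(\K;\Gm)\big)\,.\]
Together with class field theory, this gives one implication of Theorem \ref{thm:Hasse}.
For the other, we need to know which classes are really anomalies.

\begin{reptheorem}{thm:universality}
Every element of $\An^4(G;\K)$ whose order is invertible in $\K$ is the anomaly of an action of $G$ on the center of a central fusion category over $\K$.
\end{reptheorem}

The two questions mentioned above are settled along the way.
The Postnikov invariant of $B\BrPic(\Vec_\K)$ always vanishes (Corollary \ref{cor:Postnikov}), and $\mathcal T$ is nonzero for some $\cC$ whenever its target is nonzero (Corollary \ref{cor:T}).
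Proposition \ref{prop:formula} gives a cup product formula for many anomalies, and Example \ref{eg:real} uses it to recover a vanishing result that \cite{San} obtains by direct calculation.

Our methods are Galois descent and classical class field theory, and several of the ingredients come from earlier work.
Descent for tensor categories is due to Etingof and Gelaki \cite{EG}.
The groups $H^3(\K;\Gm)$ and $H^4(\K;\Gm)$ were given fusion-categorical meaning in \cite{SS} and \cite{DS}.
Johnson-Freyd \cite{JF} studied the Galois action on gauge anomalies one dimension lower, for holomorphic vertex operator algebras.
When $\K$ is algebraically closed of characteristic zero, Theorem \ref{thm:universality} is known \cite{JFR,JFOY}, and Lemma \ref{lem:scalar} follows the same strategy of killing a cocycle on a larger group.

For $\K=\RR$, the group $\Gamma$ plays the role of time reversal, and $H^4(G\times\Gamma;\mathbb C^\times)$ is the group of anomalies that physicists expect for a unitary symmetry $G$ commuting with it \cite{CGLW}.
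Compatibility with time reversal is thus one of the local conditions in Theorem \ref{thm:Hasse}.
Example \ref{eg:infinity} shows that it does not follow from the $p$-adic ones.

\section{Preliminaries}

Fix a field $\K$, a separable closure $\K_s$, and $\Gamma=\mathrm{Gal}(\K_s/\K)$.
The letter $G$ always denotes a finite group.
Cohomology of profinite groups is continuous, and cohomology groups are written additively.

We use the conventions of \cite[Sec.~2]{San}.
Thus a category is 1-separable if it is the category of finite dimensional modules over a separable algebra, and a multifusion category is 2-separable if and only if its center is 1-separable.
The latter is automatic in characteristic zero.

\begin{definition}
A multifusion category $\cC$ over $\K$ is \emph{central} if it is 2-separable and $\End_{\cZ(\cC)}(\mathbf 1)=\K$.
\end{definition}

Formation of the center commutes with Deligne products, and with extension of scalars $\cC\mapsto\cC_\EE$ to any field $\EE\supseteq\K$.
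Both operations therefore preserve centrality.
A central multifusion category is indecomposable, so it is Morita equivalent to any of its diagonal components, which is a central fusion category.
Everything we do is Morita invariant, so we allow $\cC$ to be multifusion.

The 2-groupoid $\BrPic(\cC)$ is the automorphism group of $\cC$ in the Morita 3-category, and $\Phi$ is its action on the endomorphisms $\cZ(\cC)$ of the identity bimodule.
In particular, $\Phi$ is compatible with Deligne products and with extension of scalars.
The loop space of $\BrPic(\cC)$ is the braided 2-group of invertible objects of $\cZ(\cC)$, and $\pi_2\BrPic(\cC)=\K^\times$.
We need the following result, which for algebraically closed fields of characteristic zero is \cite[Thm.~1.1]{ENO}.

\begin{theorem}[{\cite[Thm.~7.6]{San}}]\label{thm:Sanford}
For $\cC$ central over $\K$, there is an exact sequence
\begin{multline*}
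0\to\Inv\big(\cZ(\cC)\big)\xrightarrow{\pi_1\Phi}\aut_\otimes(\Id_{\cZ(\cC)})\to\Br(\K)\\
\to\brpic(\cC)\xrightarrow{\pi_0\Phi}\aut_{br}\big(\cZ(\cC)\big)\xrightarrow{\mathcal T}H^3(\K;\Gm)\,.
\end{multline*}
\end{theorem}

By a \emph{sheaf} we mean a hypercomplete sheaf of spaces on the small \'etale site of $\K$; see \cite{Lur}.
A truncated sheaf $X$ amounts to a space $X(\LL)$ for each finite separable extension $\LL/\K$, functorial in $\LL$, such that $X(\LL)$ is the space of homotopy fixed points in $X(\LL')$ whenever $\LL'/\LL$ is Galois.
Its stalk is the colimit of the $X(\LL)$ over $\LL\subseteq\K_s$.
The stalk functor detects equivalences, and it preserves colimits, finite limits, and truncations.

We regard spaces as constant sheaves.
A discrete $\Gamma$-module $M$ has Eilenberg-Mac Lane sheaves $B^nM$, and for a pointed space $X$ we have
\[\pi_0\Map_*(X,B^nM)=\widetilde H^n\big(X;R\Gamma(\K;M)\big)\,,\]
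where $R\Gamma(\K;M)$ is the complex of Galois cochains.
A morphism $M[i]\to M'[j]$ in the derived category of $\Gamma$-modules induces a pointed map $B^iM\to B^jM'$.
We write $\Gm$ for the $\Gamma$-module $\K_s^\times$.

\begin{lemma}\label{lem:k-invariant}
Let $p:X\to Y$ be a map of pointed connected sheaves with fiber $B^3M$, and suppose that $\pi_1X$ acts trivially on $M$.
Then $p$ extends to a fiber sequence of pointed sheaves
\[X\xrightarrow{p}Y\xrightarrow{\kappa_p}B^4M\,.\]
This sequence is functorial for commutative squares of such maps, and it commutes with pullback to the \'etale site of any extension field.
\end{lemma}

\begin{proof}
Let $Y/X$ be the cofiber of $p$.
By the relative Hurewicz theorem, its stalk is 3-connected with $\pi_4=M$.
Hence $\tau_{\leq4}(Y/X)=B^4M$, and we let $\kappa_p$ be the evident map from $Y$.
The resulting map from $X$ to the fiber of $\kappa_p$ is an equivalence on stalks, as in the proof of \cite[Lem.~4.70]{Hat}.
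Cofibers and truncations are functorial, and pullback preserves them.
\end{proof}

Set $R:=R\Gamma(\K;\Gm)$.
The groups from the introduction are
\[\An^n(G;\K)=\widetilde H^n(BG;R)=\pi_0\Map_*(BG,B^n\Gm)\,.\]
Restricting a class in $\An^4(G;\K)$ to the loop $g:S^1\to BG$ gives an element of $\widetilde H^4(S^1;R)=H^3(\K;\Gm)$.

\begin{lemma}\label{lem:groups}
The groups $\An^n(G;\K)$ are killed by $|G|$.
There is an isomorphism
\[\An^3(G;\K)\cong H^3(G;\K^\times)\oplus\Hom\big(G,\Br(\K)\big)\,,\]
and restriction to loops gives a split exact sequence
\begin{multline*}
0\to H^4(G;\K^\times)\oplus H^2\big(G;\Br(\K)\big)\to\An^4(G;\K)\\
\to\Hom\big(G,H^3(\K;\Gm)\big)\to0\,.
\end{multline*}
The isomorphism and the sequence are natural in $\K$.
\end{lemma}

\begin{proof}
In the derived category of abelian groups, every complex is the sum of its shifted cohomology groups.
So $\An^n(G;\K)$ is a finite sum of cohomology groups of $G$ in positive degrees, which proves the first claim.
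It also follows that the triangle $\tau_{\leq2}R\to R\to\tau_{\geq3}R$ splits.
The reduced cohomology of $BG$ with coefficients in $\tau_{\geq3}R$ is zero in degrees at most $3$, and is $\Hom(G,H^3(\K;\Gm))$ in degree $4$.

By Hilbert's Theorem 90, $\tau_{\leq2}R\cong\K^\times\oplus\Br(\K)[-2]$.
For abelian groups $U$ and $V$, there are no nonzero morphisms between $U$ and $V[-2]$ in either direction.
This decomposition is therefore unique, and natural in $\K$.
\end{proof}

\section{The anomaly of an action}

Let $\cC$ be central over $\K$.
For $\LL/\K$ finite and separable, put
\[\sB_\cC(\LL):=\BrPic(\cC_\LL)\,,\qquad\sA_\cC(\LL):=\Aut_{br}\big(\cZ(\cC_\LL)\big)\,.\]

\begin{lemma}\label{lem:descent}
The map $\Phi:\sB_\cC\to\sA_\cC$ is a homomorphism of group objects in sheaves, and its stalk is the map $\Phi$ of $\cC_{\K_s}$.
\end{lemma}

\begin{proof}
Let $\LL'/\LL$ be finite and Galois.
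Extension of scalars is a symmetric monoidal equivalence from the 2-category of 1-separable categories over $\LL$ to that of 1-separable categories over $\LL'$ with a semilinear action of $\mathrm{Gal}(\LL'/\LL)$.
Its inverse is equivariantization; see \cite[Sec.~3]{EG}.
It therefore induces equivalences on bimodule categories and on braided functors, together with the higher morphisms between them.
A functor is an equivalence if and only if it becomes one over $\LL'$.
Applying this to the evaluation and coevaluation functors of a bimodule shows that invertibility can also be tested over $\LL'$.
Thus both presheaves are sheaves.

A bimodule category, functor, or natural transformation over $\K_s$ is specified by finitely many scalars subject to finitely many equations, so it is defined over a finite subextension.
This identifies the stalks.
\end{proof}

After sheafification, the groups $\Br(\K)$ and $H^3(\K;\Gm)$ no longer appear in the fiber of $\Phi$.

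\begin{proposition}\label{prop:fibration}
There is a fiber sequence of pointed sheaves
\[B\sB_\cC\xrightarrow{B\Phi}B\sA_\cC\xrightarrow{\kappa_\cC}B^4\Gm\,.\]
\end{proposition}

\begin{proof}
Over $\K_s$, the groups $\Br$ and $H^3(-;\Gm)$ vanish.
By Theorem \ref{thm:Sanford} and Lemma \ref{lem:descent}, $\Phi$ is an isomorphism on the homotopy sheaves $\pi_0$ and $\pi_1$.
The only other nonzero homotopy sheaf is $\pi_2\sB_\cC=\Gm$, so $B\Phi$ has fiber $B^3\Gm$.
Scalars act in the same way on both sides of a bimodule category, so $\pi_0\sB_\cC$ acts trivially on $\Gm$.
Now apply Lemma \ref{lem:k-invariant}.
\end{proof}

\begin{definition}
An \emph{action} of $G$ on $\cZ(\cC)$ is a pointed map $\rho:BG\to B\Aut_{br}(\cZ(\cC))$.
A \emph{gauging} of $\rho$ is a path component of the homotopy fiber over $\rho$ of
\[\Map_*\big(BG,B\BrPic(\cC)\big)\to\Map_*\big(BG,B\Aut_{br}(\cZ(\cC))\big)\,.\]
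We say that $\rho$ can be gauged over $\EE$ if the induced action $\rho_\EE$ on $\cZ(\cC_\EE)$ has a gauging.
\end{definition}

An action is the same thing as a monoidal functor $G\to\Aut_{br}(\cZ(\cC))$.
By the construction of \cite[Sec.~8]{ENO}, a gauging is an equivalence class of $G$-graded extensions of $\cC$, equipped with an identification of the induced action with $\rho$.

The constant sheaf functor is left adjoint to global sections, and both preserve finite products.
Hence homomorphisms $G\to\sA_\cC$ are the same as homomorphisms $G\to\sA_\cC(\K)$, and likewise for $\sB_\cC$.
In other words,
\begin{equation}\label{eqn:adjunction}
\begin{aligned}
\Map_*(BG,B\sA_\cC)&\simeq\Map_*\big(BG,B\Aut_{br}(\cZ(\cC))\big)\,,\\
\Map_*(BG,B\sB_\cC)&\simeq\Map_*\big(BG,B\BrPic(\cC)\big)\,.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:anomaly}
Let $\cC$ be central over any field $\K$.
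An action $\rho$ of $G$ on $\cZ(\cC)$ has an anomaly $o(\rho)\in\An^4(G;\K)$, which vanishes if and only if $\rho$ can be gauged.
In that case, the gaugings form a torsor over $\An^3(G;\K)$.
Both the anomaly and the torsor structure are compatible with extension of scalars.
\end{theorem}

\begin{proof}
Using \eqref{eqn:adjunction}, define $o(\rho):=\kappa_\cC\circ\rho$.
Apply $\Map_*(BG,-)$ to Proposition \ref{prop:fibration}.
This identifies the homotopy fiber over $\rho$ with the space of paths from $\kappa_\cC\circ\rho$ to the base point of $\Map_*(BG,B^4\Gm)$.
That space is nonempty exactly when $o(\rho)=0$, and its components then form a torsor over $\pi_1\Map_*(BG,B^4\Gm)=\An^3(G;\K)$.

Let $f^*$ be pullback to the \'etale site of a field $\EE\supseteq\K$.
Extension of scalars gives homomorphisms $f^*\sB_\cC\to\sB_{\cC_\EE}$ and $f^*\sA_\cC\to\sA_{\cC_\EE}$.
They commute with $\Phi$, and induce the inclusion $\K_s^\times\to\EE_s^\times$ on $\pi_2$.
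Lemma \ref{lem:k-invariant} extends this square to a map of fiber sequences, which proves the last claim.
\end{proof}

The next statement answers the question in \cite[Rem.~7.15]{San}, where the case $\K=\RR$ was known.

\begin{corollary}\label{cor:Postnikov}
For every field $\K$,
\[B\BrPic(\Vec_\K)\simeq K\big(\Br(\K),1\big)\times K(\K^\times,3)\,.\]
\end{corollary}

\begin{proof}
For $\cC=\Vec_\K$ the sheaf $\sA_\cC$ is trivial, so $B\sB_\cC\simeq B^3\Gm$.
Thus $B\BrPic(\Vec_\K)$ is the base point component of $(B^3\Gm)(\K)$.
This is the simplicial abelian group associated with the complex $(\tau_{\leq2}R)[3]\cong\K^\times[3]\oplus\Br(\K)[1]$.
\end{proof}

We will use two formal properties of the anomaly.
For the second, recall that a monoidal functor $f:G\to\pi_{\leq1}\BrPic(\cC)$ has an obstruction $O_4(f)\in H^4(G;\K^\times)$.
It is the pullback of the last Postnikov invariant of $B\BrPic(\cC)$.
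Up to sign, it is also the scalar by which the pentagon axiom fails in the corresponding graded category \cite[Sec.~8.6]{ENO}.

\begin{lemma}\label{lem:properties}\leavevmode
\begin{enumerate}
\item Actions $\rho$ on $\cZ(\cC)$ and $\rho'$ on $\cZ(\cC')$ satisfy $o(\rho\boxtimes\rho')=o(\rho)+o(\rho')$.
\item For $f$ as above, $o(\Phi\circ f)=O_4(f)\in H^4(G;\K^\times)\subseteq\An^4(G;\K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both follow from the functoriality in Lemma \ref{lem:k-invariant}.
For (1), the Deligne product maps the fibration $B\sB_\cC\times B\sB_{\cC'}\to B\sA_\cC\times B\sA_{\cC'}$ to $B\sB_{\cC\boxtimes\cC'}\to B\sA_{\cC\boxtimes\cC'}$.
On fibers it induces the multiplication of $\Gm$.

For (2), let $X$ be the space $B\BrPic(\cC)$.
Since $B\sA_\cC$ is 2-truncated, the canonical map $X\to B\sB_\cC$ covers a map $\tau_{\leq2}X\to B\sA_\cC$.
On fibers it induces the inclusion $\K^\times\to\Gm$.
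\end{proof}

Now let $M:=\pi_1\sA_\cC$, the group of invertible objects of $\cZ(\cC_{\K_s})$.
Suppose that each $\rho(g)$ becomes isomorphic to the identity over $\K_s$.
Then $\rho$ factors through the universal cover $B^2M\to B\sA_\cC$, so it is given by a class $x\in H^2(G\times\Gamma;M)$ that vanishes on $\Gamma$.

The stalk of $\kappa_\cC|_{B^2M}$ is an element of $H^4(K(M,2);\K_s^\times)$, which is the group of quadratic forms $M\to\K_s^\times$.
Call this form $q$.
Up to an orientation convention, it records the self-braidings of the invertible objects \cite{JS}.
The following formula adds an arithmetic term to the Pontryagin-Whitehead square of \cite[Sec.~8]{ENO}.

\begin{proposition}\label{prop:formula}
Suppose that $|M|$ is invertible in $\K$, and that $q(m)=c(m,m)$ for a $\Gamma$-equivariant bilinear map $c:M\times M\to\K_s^\times$.
Put $M^\vee=\Hom(M,\K_s^\times)$, and let $\iota$ be the fundamental class of $B^2M$.
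Then $\kappa_\cC|_{B^2M}=c(\iota\cup\iota)+b\cup\iota$ for some $b\in H^2(\K;M^\vee)$.
In particular,
\[o(\rho)=c(x\cup x)+b\cup x\,.\]
\end{proposition}

\begin{proof}
The reduced homology sheaves of $B^2M$ are finite, so there is a spectral sequence
\[H^i\big(\K;\widetilde H^j(K(M,2);\K_s^\times)\big)\Longrightarrow\widetilde H^{i+j}(B^2M;\Gm)\,.\]
The coefficients are zero for $j=0,1,3$, they are $M^\vee$ for $j=2$, and they are the quadratic forms for $j=4$.
Hence a class of degree four with trivial stalk has the form $b\cup\iota$.
The classes $\kappa_\cC|_{B^2M}$ and $c(\iota\cup\iota)$ both have stalk $q$.
\end{proof}

\section{Realizing anomalies}

We use two constructions.
The first involves only split categories, and produces the summand $H^4(G;\K^\times)$.

\begin{lemma}[cf.~\cite{JFR,JFOY}]\label{lem:scalar}
Let $\pi\in H^4(G;\K^\times)$ have order $n$, with $n$ invertible in $\K$.
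Then $\pi$ is the anomaly of an action of $G$ on $\cZ(\Vec_\K^\omega(N))$, for some finite $\ZZ/n\ZZ$-module $N$ and some 3-cocycle $\omega$.
\end{lemma}

\begin{proof}
Write $G=F/W$ with $F$ free of finite rank, and let $A=W/[W,W]$.
Let $e\in H^2(G;A)$ be the class of the extension $F/[W,W]$.
Up to sign, $e$ is also the class of the $\ZZ$-split exact sequence
\[0\to A\to\ZZ[G]^{\mathrm{rank}\,F}\to\ZZ[G]\to\ZZ\to0\,.\]
By dimension shifting, cup product with $e$ is an isomorphism
\[H^2\big(G;\Hom(A,\K^\times)\big)\to H^4(G;\K^\times)\,.\]
This is the reduction theorem of \cite{EM}.
So $\pi=e\cup y$ with $ny=0$.

Let $\widetilde G$ be the extension of $G$ by $N:=A/nA$ with class $e$ mod $n$.
That class vanishes on $\widetilde G$.
Since $A$ is torsion free, the inflation of $e$ equals $ne'$ for some $e'\in H^2(\widetilde G;A)$.
The inflation of $\pi$ is therefore $e'\cup ny=0$.

Choose a normalized cocycle representing $\pi$, and a normalized 3-cochain $\omega$ on $\widetilde G$ whose coboundary is its inflation.
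Use $\omega$ as an associator for $\widetilde G$-graded vector spaces, and let $\cC_g$ be the part supported over $g\in G$.
The pentagon fails by the scalar $\pi(g,h,k,l)$, so it holds whenever one of the four objects lies in $\cC:=\cC_1$.

It follows that $\cC=\Vec_\K^\omega(N)$ is a fusion category and that each $\cC_g$ is a $\cC$ bimodule category.
It also follows that the tensor product gives bimodule equivalences $\cC_g\boxtimes_\cC\cC_h\to\cC_{gh}$, and that $\omega$ gives bimodule isomorphisms between the two ways of composing them.
The category $\cC$ is central, because $|N|$ is invertible in $\K$.
We have built a monoidal functor $f:G\to\pi_{\leq1}\BrPic(\cC)$ with $O_4(f)=\pm\pi$, where the sign depends only on conventions.
Start from $-\pi$ if necessary, and apply Lemma \ref{lem:properties}(2).
\end{proof}

The second construction uses forms of pointed categories that need not be split.

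\begin{lemma}\label{lem:forms}
Let $M$ be a finite $\Gamma$-module whose order is invertible in $\K$, and let $\kappa:B^2M\to B^4\Gm$ be a pointed map.
There is a central fusion category $\cC$ over $\K$, with $\cC_{\K_s}$ pointed with group $M$, and a pointed map $j:B^2M\to B\sA_\cC$ such that $\kappa_\cC\circ j\simeq\kappa$.
\end{lemma}

\begin{proof}
Let $X$ be the fiber of $\kappa$.
Then $P:=\Omega^2X$ is a sheaf of braided 2-groups with $\pi_0P=M$ and $\pi_1P=\Gm$, and $X\simeq B^2P$.

We linearize $P$.
For objects $u,v$ of $P(\LL)$, the sheaf of isomorphisms $u\to v$ is either empty or a $\Gm$-torsor.
Let $\Hom(u,v)$ be zero in the first case, and the associated line in the second.
Adjoin finite direct sums, and sheafify.
Suppose that $\LL$ is so large that $\mathrm{Gal}(\K_s/\LL)$ acts trivially on $M$, and every element of $M$ lifts to $P(\LL)$.
Then the value of the resulting sheaf at $\LL$ is a split pointed braided fusion category with group $M$.

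By descent, this sheaf is $\LL\mapsto\cC_\LL$ for a braided fusion category $\cC$ over $\K$ with $\End(\mathbf 1)=\K$.
It is central, since $|M|$ is invertible in $\K$.

The braiding gives braided functors $\cC_\LL\to\cZ(\cC_\LL)$.
These restrict to a map of sheaves of braided 2-groups $P\to\Omega\sB_\cC$ that is the identity on $\Gm$.
Delooping twice gives a map $X\to B\sB_\cC$.
Since $B\sA_\cC$ is 2-truncated, it covers a map $j$ from $\tau_{\leq2}X=B^2M$ to $B\sA_\cC$.
The induced map on fibers is the identity of $B^3\Gm$, so Lemma \ref{lem:k-invariant} gives $\kappa_\cC\circ j\simeq\kappa$.
\end{proof}

\begin{theorem}\label{thm:universality}
Every element of $\An^4(G;\K)$ whose order is invertible in $\K$ is the anomaly of an action of $G$ on the center of a central fusion category over $\K$.
\end{theorem}

\begin{proof}
The anomalies form a submonoid of $\An^4(G;\K)$, by Lemma \ref{lem:properties}(1).
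As $\An^4(G;\K)$ is torsion, they form a subgroup, and this subgroup is the sum of its primary parts.
It therefore suffices to treat the elements of invertible order in each of the three pieces of Lemma \ref{lem:groups}.
Lemma \ref{lem:scalar} handles $H^4(G;\K^\times)$.

For the other two pieces, note that by Lemma \ref{lem:forms}, any composite of pointed maps
\[BG\to B^2M\to B^4\Gm\]
is an anomaly, provided $|M|$ is invertible in $\K$.
Note also that if $\Gamma$ acts trivially on $A$, then derived morphisms $A\to\Gm[i]$ of $\Gamma$-modules are the same as derived morphisms $A\to R[i]$ of abelian groups.

Since $\Br(\K)$ is torsion, a class of invertible order in $H^2(G;\Br(\K))$ comes from some $x\in H^2(G;A)$, where $A\subseteq\Br(\K)$ is a finite subgroup of invertible order.
The composite $A\to\Br(\K)\to R[2]$ gives a map $B^2A\to B^4\Gm$, and its composite with $x$ is the given class.

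Finally, let $\chi:G\to H^3(\K;\Gm)$ be a homomorphism whose image $A$ has invertible order.
Because $R$ splits, there is a morphism $t:A\to\Gm[3]$ that induces the inclusion of $A$ on cohomology.
The group $A$ has a finite resolution by free abelian groups of finite rank, so
\[\mathop{\mathrm{colim}}_{\LL}\;\Hom\big(A,R\Gamma(\LL;\Gm)[3]\big)=\Ext^3_\ZZ(A,\K_s^\times)=0\,.\]
Hence $t$ restricts to zero on some open subgroup $\Gamma'\subseteq\Gamma$.

Define $M$ by the exact sequence
\[0\to M\to A[\Gamma/\Gamma']\xrightarrow{\mathrm{sum}}A\to0\,,\]
and let $\partial:A\to M[1]$ be its connecting morphism.
Induction is left adjoint to restriction, so $t\circ\mathrm{sum}=0$.
Thus $t=b\circ\partial$ for some $b:M[1]\to\Gm[3]$.
The composite
\[BG\xrightarrow{B\chi}BA\xrightarrow{\partial}B^2M\xrightarrow{b}B^4\Gm\]
is an anomaly, and its restriction to the loop $g$ is $\chi(g)$.
\end{proof}

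The following answers \cite[Question~7.9]{San}.

\begin{corollary}\label{cor:T}
If $H^3(\K;\Gm)\neq0$, then $\mathcal T$ is nonzero for some central fusion category over $\K$.
\end{corollary}

\begin{proof}
The group $H^3(\K;\Gm)$ is torsion.
In characteristic $p$ it has no $p$-torsion, because $\Gamma$ has $p$-cohomological dimension at most one.
So there is a cyclic group $G=\langle g\rangle$, and an action $\rho$ whose anomaly is nonzero on the loop $g$.
By Proposition \ref{prop:fibration}, $\rho(g)$ is not in the image of $\pi_0\Phi$.
By Theorem \ref{thm:Sanford}, $\mathcal T(\rho(g))\neq0$.
\end{proof}

\section{The Hasse principle}

In this section $\K$ is a global field, $v$ runs over all of its places, and $\K_v$ is the completion at $v$.
Let $\eta_s=\zeta+\zeta^{-1}$, where $\zeta$ is a primitive $2^s$-th root of unity.

\begin{definition}\label{def:exceptional}
Let $\K$ be a number field, and let $s\geq2$ be the largest integer with $\eta_s\in\K$.
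We call $\K$ \emph{exceptional of level $s$} if none of
\[-1\,,\qquad 2+\eta_s\,,\qquad -(2+\eta_s)\]
is a square in $\K$, but for each $v\mid2$ at least one of them is a square in $\K_v$.
Function fields are never exceptional.
\end{definition}

We quote three facts from class field theory.

\begin{enumerate}
\item[(a)] (Tate \cite[Sec.~11.4]{Tat}.) The group $H^3(\K;\Gm)$ is zero.
\item[(b)] (Albert--Brauer--Hasse--Noether; see \cite{Tat}.) The sequence
\[0\to\Br(\K)\to\bigoplus_v\Br(\K_v)\xrightarrow{\sum\mathrm{inv}_v}\QQ/\ZZ\to0\]
is exact, and $\mathrm{inv}_v$ is an isomorphism when $v$ is nonarchimedean.
\item[(c)] (Grunwald--Wang \cite[Ch.~X, Thm.~1]{AT}.) The map
\[\K^\times/\K^{\times n}\to\prod_v\K_v^\times/\K_v^{\times n}\]
is injective, unless $\K$ is exceptional of level $s$ and $2^{s+1}$ divides $n$.
In that case, its kernel has order two.
\end{enumerate}

By (b), for any nonarchimedean place $v_0$, localization is an isomorphism
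\begin{equation}\label{eqn:Brauer}
\Br(\K)\cong\bigoplus_{v\neq v_0}\Br(\K_v)\,.
\end{equation}

If $\K$ is exceptional of level $s$, write $H_i(G;\ZZ)$ as a sum of cyclic groups for $i\geq1$, and let $r_i$ be the number of summands of order divisible by $2^{s+1}$.
If $\K$ is not exceptional, put $r_i=0$.

\begin{proposition}\label{prop:kernel}
For $n=3$ and $n=4$, the kernel of
\[\An^n(G;\K)\to\prod_v\An^n(G;\K_v)\]
lies in $H^n(G;\K^\times)$, and is isomorphic to $(\ZZ/2\ZZ)^{r_{n-1}}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:groups} and (a),
\[\An^n(G;\K)=H^n(G;\K^\times)\oplus H^{n-2}\big(G;\Br(\K)\big)\,.\]
The corresponding sum for $\K_v$ embeds in $\An^n(G;\K_v)$, and localization respects the summands.
The cohomology of $G$ commutes with direct sums, so \eqref{eqn:Brauer} shows that localization is injective on the second summand.

For the first summand, use the universal coefficient sequence
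\[0\to\Ext\big(H_{n-1}(G;\ZZ),\K^\times\big)\to H^n(G;\K^\times)\to\Hom\big(H_n(G;\ZZ),\K^\times\big)\to0\,,\]
which is natural in $\K$.
Localization is injective on the right hand term, so the kernel we want is that of the left hand term.
A cyclic summand of order $m$ in $H_{n-1}(G;\ZZ)$ contributes $\K^\times/\K^{\times m}$ to this term.
Now apply (c).
\end{proof}

\begin{theorem}\label{thm:Hasse}
Let $\K$ be a global field and $G$ a finite group.
The following are equivalent.
\begin{enumerate}
\item For every central fusion category $\cC$ over $\K$, every action of $G$ on $\cZ(\cC)$ that can be gauged over all completions of $\K$ can be gauged over $\K$.
\item Either $\K$ is not exceptional, or it is exceptional of level $s$ and $H_3(G;\ZZ)$ has no element of order $2^{s+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:anomaly}, $\rho$ can be gauged over every $\K_v$ if and only if $o(\rho)$ lies in the kernel of Proposition \ref{prop:kernel} for $n=4$.
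Condition (2) says that $r_3=0$, so it forces $o(\rho)=0$, and this gives (1).

If (2) fails, then $\K$ has characteristic zero, and the kernel contains a nonzero class of $H^4(G;\K^\times)$.
By Lemma \ref{lem:scalar}, this class is the anomaly of an action on the center of a split pointed category.
That action violates (1).
\end{proof}

\begin{remark}
The proof shows that the anomalies of the actions that can be gauged at every place form a group $(\ZZ/2\ZZ)^{r_3}$.
So for any such $\rho$, the action $\rho\boxtimes\rho$ can be gauged over $\K$.
The action $\rho$ itself can be gauged over $\K(\sqrt{-1})$, since that field is not exceptional.
\end{remark}

\begin{theorem}\label{thm:approximation}
Let $\cC$ be central over a global field $\K$, and let $\rho$ be an action of $G$ on $\cZ(\cC)$ with a gauging $\mathcal D$.
\begin{enumerate}
\item Exactly $2^{r_2}$ gaugings of $\rho$ agree with $\mathcal D$ over every $\K_v$.
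\item Suppose that $\K$ is a number field, and let $S$ be a finite set of places.
For each $v\in S$, let $\mathcal D_v$ be a gauging of $\rho_{\K_v}$ that agrees with $\mathcal D$ over $\overline{\K_v}$.
Then some gauging of $\rho$ induces $\mathcal D_v$ for all $v\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm:anomaly} and Proposition \ref{prop:kernel} for $n=3$.

For (2), let $d_v\in\An^3(G;\K_v)$ be the difference between $\mathcal D_v$ and $\mathcal D_{\K_v}$.
It vanishes in $\An^3(G;\overline{\K_v})=\Hom(H_3(G;\ZZ),\overline{\K_v}{}^\times)$, so
\[d_v\in\Ext\big(H_2(G;\ZZ),\K_v^\times\big)\oplus\Hom\big(G,\Br(\K_v)\big)\,.\]
We must lift $(d_v)_{v\in S}$ to $\An^3(G;\K)$.
For the first components, note that $\K_v^{\times m}$ is open in $\K_v^\times$.
Weak approximation therefore shows that $\K^\times$ surjects onto $\prod_{v\in S}\K_v^\times/\K_v^{\times m}$.
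For the second components, use \eqref{eqn:Brauer} with $v_0\notin S$.
\end{proof}

\section{Examples and questions}

The failure of the Hasse principle can be seen with only two simple objects.

\begin{example}\label{eg:Wang}
Let $\K=\QQ(\sqrt7)$, so that $s=2$ and $\eta_2=0$.
None of $-1$, $2$, $-2$ is a square in $\K$.
Since $-7$ is a square in $\QQ_2$, the only completion above $2$ is $\QQ_2(\sqrt{-1})$.
Thus $\K$ is exceptional of level $2$.
The nontrivial element in (c) for $n=8$ is the class of $16$.

Let $G=\ZZ/8\ZZ$, and let $\pi$ be the element of order two in $H^4(G;\ZZ)\cong\ZZ/8\ZZ$.
Embed $\ZZ$ in $\K^\times$ as the powers of $2$.
Then $\pi$ maps to the class of $16$ in $H^4(G;\K^\times)\cong\K^\times/\K^{\times8}$.

Run the proof of Lemma \ref{lem:scalar} with coefficients in this copy of $\ZZ$, taking $F=\ZZ$ and $n=2$.
We get $\widetilde G=\ZZ/16\ZZ$ and $N=\ZZ/2\ZZ$.
The restriction of $\omega$ to $N$ is a coboundary, because $H^3(N;\ZZ)=0$.
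The result is an action of $\ZZ/8\ZZ$ on the toric code $\cZ(\Vec_\K(\ZZ/2\ZZ))$ that can be gauged over every completion of $\K$, but not over $\K$.
\end{example}

\begin{example}\label{eg:infinity}
The real places cannot be omitted from Theorem \ref{thm:Hasse}.
Let $\K=\QQ$ and $G=\ZZ/2\ZZ$, so that $H^2(G;\Br(\EE))=\Br(\EE)/2\,\Br(\EE)$ for any $\EE$.
The class of Hamilton's quaternions in this group is nonzero for $\EE=\RR$.
It is zero for $\EE=\QQ_p$, because $\Br(\QQ_p)$ is divisible.
The proof of Theorem \ref{thm:universality} realizes this class on the center of a fusion category of rank two.
That action can be gauged over every $\QQ_p$, but not over $\RR$.
\end{example}

\begin{example}\label{eg:bimodule}
The group $\brpic(\cC)$ does not satisfy a Hasse principle, even over $\QQ$.
Let $\beta,\beta'\in\Br(\QQ)$ be the quaternion classes ramified exactly at $\{2,3,5,7\}$ and at $\{2,3\}$.
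Apply Lemma \ref{lem:forms} to the map $B^2(\ZZ/2\ZZ)\to B^4\Gm$ defined by $\beta$.
For every field $\EE\supseteq\QQ$, Proposition \ref{prop:fibration} gives an exact sequence
\[0\to\Inv\big(\cZ(\cC_\EE)\big)\to\aut_\otimes(\Id_{\cZ(\cC_\EE)})\xrightarrow{\delta}\Br(\EE)\to\brpic(\cC_\EE)\,,\]
and $\beta_\EE$ is in the image of $\delta$ by construction.

The source of $\delta$ has order at most four.
Its kernel is nonzero, since the $\ZZ/2\ZZ$-grading of $\cC$ gives the unit object a nontrivial half-braiding.
So over $\QQ$ the image of $\delta$ is $\{0,\beta\}$, and $\beta'$ gives a nontrivial element of $\brpic(\cC)$.
At each place, $\beta'$ equals either $0$ or $\beta$.
This element is therefore trivial over every completion.
\end{example}

\begin{example}\label{eg:real}
We revisit \cite[Ex.s~7.12 and 7.17]{San}.
There $\K=\RR$, and $\cC=\mathcal Q_-$ is the form of $\Vec_{\mathbb C}(\ZZ/2\ZZ)$ with a quaternionic simple object.
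The complexified center is the toric code.
So $M$ is generated by two bosons $e$ and $m$, and $\Gamma$ acts trivially.
We label them so that $m$ descends to $\RR$ and $e$ does not.

In Proposition \ref{prop:formula}, take $c(u,u')=(-1)^{u_eu'_m}$.
Evaluating on 2-spheres shows that $b\in\Hom(M,\Br(\RR))$ is the connecting map $\delta$, so it kills $m$ but not $e$.
Let $G=\ZZ/2\ZZ$, and write $H^*(G\times\Gamma;\mathbb F_2)=\mathbb F_2[a,w]$, with $a$ coming from $G$ and $w$ from $\Gamma$.
The anomaly of $x=(x_e,x_m)$ is then the image of
\[x_ex_m+x_ew^2\,.\]
The two summands of $\An^4(G;\RR)$ are generated by $a^4$ and $a^2w^2$.
The operation $\mathrm{Sq}^1+w$ is the Bockstein of $\mu_2\to\mu_4\to\mu_2$, so its image vanishes in $\An^4(G;\RR)$.
Applying it to $a^3$ and $aw^2$ gives the relations $a^3w=a^4$ and $aw^3=a^2w^2$.

In \cite[Ex.~7.17]{San}, the generator of $G$ acts by the identity functor with tensorator $(-1)^{u_mu'_m}$.
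This tensorator is the coboundary of $(\sqrt{-1})^{u_m}$, and the ratio of that function to its complex conjugate is the monodromy with $e$.
Hence $x_e\in\{aw,\,aw+a^2\}$ and $x_m\in\{0,\,a^2\}$.

If $x_e=aw$, the anomaly has a nonzero Brauer component.
By Lemma \ref{lem:properties}(2), such an action does not come from a monoidal functor to $\pi_{\leq1}\BrPic(\cC)$.
If $x_e=aw+a^2$, the anomaly is zero for both values of $x_m$.
So $O_4$ vanishes for every such monoidal functor, in agreement with \cite{San}.
\end{example}

Our results concern $\K$-linear actions of constant finite groups on centers.
Two natural variants remain outside their scope.

\begin{question}
Suppose that $G$ acts nontrivially on $\K$, as when a symmetry mixes with time reversal.
What replaces condition (2) of Theorem \ref{thm:Hasse}?
\end{question}

\begin{question}
Over an algebraically closed field of characteristic zero, every slightly degenerate braided fusion category has a minimal nondegenerate extension \cite{JFR}.
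Over a number field, does the existence of such an extension satisfy a Hasse principle?
\end{question}

\end{document}
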